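\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Disc}{Disc}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{F}}

\begin{document}

\title[The Hermite--Joubert problem in characteristic three]
{A Frobenius identity and the Hermite--Joubert problem in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
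We solve the Hermite--Joubert problem in characteristic three, in all degrees.
For every $n\ge5$, every separable extension of degree $n$ of a field of
characteristic three has a generator with minimal polynomial
$\lambda^{n}+c_{2}\lambda^{n-2}+c_{4}\lambda^{n-4}+\cdots+c_{n}$. Over infinite
fields the same holds for all \'etale algebras, and the generator is given by one
formula, independent of $n$. The bound $n\ge5$ is sharp, and in no other
characteristic is the answer positive in all large degrees. For a set of degrees of
density one we also remove $c_{2}$, so that the general polynomial reaches
Bring--Jerrard form with no accessory irrationality. The problem in characteristic
zero is not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An element $a$ of an \'etale algebra $E$ of degree $n$ over a field $F$ has a
characteristic polynomial
\[
  \chi_{a}(\lambda)=\lambda^{n}+c_{1}(a)\lambda^{n-1}+\cdots+c_{n}(a).
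\]
It is \emph{primitive} if $E=F[a]$, or equivalently if $\chi_{a}$ is separable.
Passing from one primitive element to another is a Tschirnhaus transformation, and
one would like to know how far such transformations simplify an equation when
nothing may be adjoined to $F$.

\begin{problem}[Hermite--Joubert]\label{prob:HJ}
Fix a class of base fields. In which degrees $n\ge3$ does every \'etale algebra have
a primitive element $a$ with $c_{1}(a)=c_{3}(a)=0$?
\end{problem}

The answer is positive for $n=5$ by Hermite \cite{Hermite} and for $n=6$ by Joubert
\cite{Joubert}. Modern proofs are due to Coray \cite{Coray} and Kraft \cite{Kraft};
in degree six one must exclude characteristic two \cite{Reichstein2014}. Chebolu,
Min\'a\v{c}, Nikzad and Ure \cite{CMNU} recently proved the case $n=7$ in
characteristic zero by means of a covariant of the binary septic, and announced it in
all characteristics. Each of these arguments is tied to its degree. On the other
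side, Reichstein \cite{Reichstein1999} showed that in characteristic zero the answer
is negative when $n$ is a power of $3$ or a sum of two distinct powers of $3$. Over
$\QQ$, Brassil and Reichstein \cite{BR} and Nguyen \cite{Nguyen} added the sums of
three distinct powers. The paper \cite{BR} also gives a criterion in all degrees for
the equations $\tr(a)=\tr(a^{3})=0$. Over a general field it is conditional on the
Cassels--Swinnerton-Dyer conjecture, which is now known for cubic surfaces \cite{AS}
but not in higher dimension. In characteristic three this criterion does not bear on
Problem~\ref{prob:HJ}, because there $\tr(a^{3})=\tr(a)^{3}$ carries no information
about $c_{3}(a)$.

We give the complete answer in characteristic three. Let $\theta\in E$ be primitive,
let $f=\chi_{\theta}$, and put
\begin{equation}\label{eq:Aj}
  A_{j}=c_{3}\!\left(\frac{\theta^{3j}}{f'(\theta)}\right)\in F\qquad(j\ge0).
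\end{equation}

\begin{theorem}\label{thm:main}
Let $F$ be a field of characteristic three and let $n\ge5$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item If $F$ is infinite, every \'etale $F$-algebra $E$ of degree $n$ has a primitive
element $a$ with $c_{1}(a)=c_{3}(a)=0$. Indeed, for every primitive $\theta$ the
element
\begin{equation}\label{eq:formula}
  a=\frac{A_{1}-A_{0}\,\theta^{9}}{f'(\theta)^{3}}
\end{equation}
has $c_{1}(a)=c_{3}(a)=0$, and it is primitive for all $\theta$ in a nonempty
Zariski-open subset of $E$.
\item Whether $F$ is finite or infinite, every separable field extension of $F$ of
degree $n$ has a generator $a$ with $c_{1}(a)=c_{3}(a)=0$.
\end{enumerate}
For $n=3$ and $n=4$ both statements fail for suitable $F$.
\end{theorem}

The theorem includes the degrees $9,10,12,13,27,\dots$ in which there are
counterexamples in characteristic zero. It has no analogue in any other
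characteristic (Remark~\ref{rem:other}). It comes from the following identity, which
exhibits a large subspace of $E$ on which the cubic equation $c_{3}=0$ is linear.

\begin{theorem}\label{thm:identity}
Let $f$ be a monic separable polynomial of degree $n\ge3$ over a field $F$ of
characteristic three, let $\theta$ be the class of $T$ in $F[T]/(f)$, and put
$m=\lfloor(n-2)/3\rfloor$. For $u_{0},\dots,u_{m}\in F$ the element
$a=f'(\theta)^{-3}\sum_{j=0}^{m}u_{j}\theta^{9j}$ satisfies
\[
  c_{1}(a)=0\qquad\text{and}\qquad
  c_{3}(a)=\Bigl(\sum_{j=0}^{m}u_{j}A_{j}\Bigr)^{3}.
\]
\end{theorem}

As in \cite{CMNU}, we work with quotients $u(\theta)/f'(\theta)$, whose traces are
governed by Euler's identity. In characteristic three the cube of that identity also
governs triple products of the elements $\theta^{3j}/f'(\theta)$, and it makes
$c_{3}$ a diagonal form on their span. Solving a diagonal cubic equation costs a cube
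root. Cubing the solution brings it back into $E$ and keeps the vanishing
coefficients equal to zero.

Together with Springer's theorem, the same descent removes a third coefficient. The
classical reduction of Bring and Jerrard needs accessory square and cube roots for
this.

\begin{theorem}\label{thm:bring}
Suppose that the binary expansion of $n$ has at least eleven nonzero digits. Then
every \'etale algebra of degree $n$ over an infinite field of characteristic three
has a primitive element $a$ with $c_{1}(a)=c_{2}(a)=c_{3}(a)=0$.
\end{theorem}

Only $O((\log x)^{10})$ degrees $n\le x$ are excluded. Some hypothesis on the binary
digits is necessary (Remark~\ref{rem:binary}), but we do not claim that eleven is
optimal. Edens and Reichstein \cite{ER} found earlier that the general polynomial can
be simplified further in odd characteristic $p$ than is expected in characteristic
zero. Their mechanism is different: it requires $p\mid n$ and uses the invariance of
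the equations $c_{1}=c_{2}=0$ under translation.

\subsection*{What is not proved}
We have not been able to decide any new degree of Problem~\ref{prob:HJ} over general
fields of characteristic zero. The method depends on Frobenius, and all that we
obtain from it in characteristic zero is the henselian statement of
Corollary~\ref{cor:hensel}.

\subsection*{Organization}
Section~\ref{sec:dictionary} collects the facts on symmetric functions that we use
and reduces primitivity to a statement about the general polynomial.
Theorems~\ref{thm:identity}, \ref{thm:main} and \ref{thm:bring} are proved in
Sections~\ref{sec:identity}, \ref{sec:main} and \ref{sec:bring}.
Section~\ref{sec:example} works out an example of degree thirteen.

\section{Coefficient conditions and sums over roots}\label{sec:dictionary}

Let $E$ be an \'etale $F$-algebra of degree $n$ and write $\tr=\tr_{E/F}$. We identify
$E\otimes_{F}\Fbar$ with $\Fbar^{\,n}$. If $x$ has coordinates $x_{1},\dots,x_{n}$,
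then $\tr(x)=\sum x_{i}$ and $c_{k}(x)=(-1)^{k}e_{k}(x_{1},\dots,x_{n})$, where
$e_{k}$ is the elementary symmetric polynomial. The coordinates of a primitive
element $\theta$ are the roots $r_{1},\dots,r_{n}$ of $f=\chi_{\theta}$.

\begin{lemma}[Euler]\label{lem:euler}
We have $\sum_{i}r_{i}^{k}/f'(r_{i})=0$ for $0\le k\le n-2$.
\end{lemma}

\begin{proof}
Compare the coefficients of $T^{n-1}$ in the interpolation formula
\[
  T^{k}=\sum_{i=1}^{n}\frac{r_{i}^{k}}{f'(r_{i})}\cdot\frac{f(T)}{T-r_{i}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:polar}
In any characteristic, if $\tr(x)=\tr(y)=0$, then
\[
  c_{3}(x+y)=c_{3}(x)+c_{3}(y)-\tr(x^{2}y)-\tr(xy^{2}).
\]
\end{lemma}

\begin{proof}
It is enough to prove this in the ring
$\ZZ[x_{1},\dots,x_{n},y_{1},\dots,y_{n}]/(\sum x_{i},\sum y_{i})$, which is
torsion-free. There Newton's identity gives $\sum z_{i}^{3}=3e_{3}(z)$ for $z=x$, $y$
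and $x+y$. Expand $\sum(x_{i}+y_{i})^{3}$, cancel the factor $3$, and use
$c_{3}=-e_{3}$.
\end{proof}

\begin{lemma}\label{lem:frob}
Let $F$ have characteristic three, let $q$ be a power of $3$, and let
$b\in E\otimes_{F}F^{1/q}$. Then $b^{q}\in E$ and $c_{k}(b^{q})=c_{k}(b)^{q}$ for all
$k$. If $b$ is not a scalar, neither is $b^{q}$.
\end{lemma}

\begin{proof}
If $b=\sum v_{j}\otimes t_{j}$, then $b^{q}=\sum t_{j}^{q}v_{j}^{q}\in E$. The
coordinates of $b^{q}$ are the $q$-th powers of those of $b$, and $t\mapsto t^{q}$ is
an injective ring endomorphism of $\Fbar$.
\end{proof}

Let $R=\FF_{3}[s_{1},\dots,s_{n}]$ be a polynomial ring with fraction field $K_{n}$.
The \emph{general polynomial} is
$f_{\mathrm{gen}}=T^{n}+s_{1}T^{n-1}+\cdots+s_{n}$, and we put
$L_{n}=K_{n}[T]/(f_{\mathrm{gen}})$. The roots of $f_{\mathrm{gen}}$ are
algebraically independent, and its Galois group is $S_{n}$. The next specialization
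argument is standard.

\begin{lemma}\label{lem:generic}
Let $b\in L_{n}\setminus K_{n}$ satisfy $c_{k}(b)=0$ for all $k$ in a set $I$.
Represent $b$ by $h\in R[1/d][T]$, where $d\in R$ is a nonzero multiple of
$\Disc f_{\mathrm{gen}}$. Let $E$ be \'etale of degree $n$ over an infinite field $F$
of characteristic three. For $\theta\in E$, let $h_{\theta}$ be obtained from $h$ by
substituting $s_{i}=c_{i}(\theta)$. Then for all $\theta$ in a nonempty Zariski-open
subset of $E$, the element $a=h_{\theta}(\theta)$ is defined, is primitive, and has
$c_{k}(a)=0$ for $k\in I$.
\end{lemma}

\begin{proof}
Since $S_{n-1}$ is a maximal subgroup of $S_{n}$, the element $b$ generates $L_{n}$.
Hence $\Disc\chi_{b}=\delta/d^{N}$ with $0\ne\delta\in R$. The map
$\theta\mapsto(c_{1}(\theta),\dots,c_{n}(\theta))$ is surjective on $\Fbar$-points,
so $d\delta$ pulls back to a nonzero polynomial on $E$. As $F$ is infinite, this
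polynomial does not vanish at every $\theta\in E$. Where it does not vanish, $\theta$
is primitive, and $E=F[T]/(\chi_{\theta})$ is the base change of
$R[1/d][T]/(f_{\mathrm{gen}})$ along $s_{i}\mapsto c_{i}(\theta)$. Thus $\chi_{a}$ is
the specialization of $\chi_{b}$. It has nonzero discriminant and the required
vanishing coefficients.
\end{proof}

\section{Proof of the Frobenius identity}\label{sec:identity}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Put $\alpha_{j}=\theta^{3j}/f'(\theta)$ for $0\le j\le m$, and let $U$ be the
$\Fbar$-span of these elements. Since $3j\le n-2$, Lemma~\ref{lem:euler} shows that
the trace vanishes on $U$. For $0\le j,k,l\le m$ we also have $j+k+l\le n-2$, and so
the same lemma gives
\[
  \tr(\alpha_{j}\alpha_{k}\alpha_{l})
  =\sum_{i=1}^{n}\frac{r_{i}^{3(j+k+l)}}{f'(r_{i})^{3}}
  =\Bigl(\sum_{i=1}^{n}\frac{r_{i}^{j+k+l}}{f'(r_{i})}\Bigr)^{3}=0 .
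\]
Therefore $\tr(xyz)=0$ for all $x,y,z\in U$, and $c_{3}$ is additive on $U$ by
Lemma~\ref{lem:polar}. As $c_{3}$ is homogeneous of degree three, the element
$b=\sum_{j}u_{j}^{1/3}\alpha_{j}$ satisfies
\[
  c_{1}(b)=0,\qquad c_{3}(b)=\sum_{j}u_{j}\,c_{3}(\alpha_{j})=\sum_{j}u_{j}A_{j}.
\]
Finally $b^{3}=a$, and Lemma~\ref{lem:frob} finishes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The hypothesis $n\ge5$ says exactly that $m\ge1$. We may then take $u_{0}=A_{1}$,
$u_{1}=-A_{0}$ and all other $u_{j}=0$ in Theorem~\ref{thm:identity}. This shows that
the element \eqref{eq:formula} always has $c_{1}(a)=c_{3}(a)=0$. It remains to see
that the formula does not degenerate in any degree.

\begin{proposition}\label{prop:nondeg}
Let $n\ge5$ and $f=f_{\mathrm{gen}}$. Then $A_{0}\ne0$, and the element
\eqref{eq:formula} of $L_{n}$ does not lie in $K_{n}$.
\end{proposition}

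\begin{proof}
Put $y_{i}=1/f'(r_{i})$, so that $A_{0}=-e_{3}(y_{1},\dots,y_{n})$. We examine this
rational function of the roots along the divisor $r_{1}=r_{2}$. The functions
$y_{3},\dots,y_{n}$ are regular there, and so is
$\sigma=y_{1}+y_{2}=-(y_{3}+\cdots+y_{n})$. We have
\[
  e_{3}(y_{1},\dots,y_{n})
  =-y_{1}y_{2}\,\sigma+\sigma\,e_{2}(y_{3},\dots,y_{n})+e_{3}(y_{3},\dots,y_{n}).
\]
With $\varepsilon=r_{1}-r_{2}$ and $g(T)=\prod_{i\ge3}(T-r_{i})$,
\[
  y_{1}=\frac{1}{\varepsilon\,g(r_{1})},\qquad
  y_{2}=-\frac{1}{\varepsilon\,g(r_{2})},\qquad
  \sigma\big|_{\varepsilon=0}=-\frac{g'(r_{2})}{g(r_{2})^{2}} .
\]
The last value is nonzero, because $g$ is separable and nonconstant and $r_{2}$ is
transcendental over its coefficients. So $A_{0}$ has a double pole along
$r_{1}=r_{2}$, and in particular $A_{0}\ne0$.

Suppose that $a=\gamma\in K_{n}$. Taking cube roots of its coordinates, we find that
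\[
  \gamma^{1/3}f'(T)+A_{0}^{1/3}T^{3}-A_{1}^{1/3}
\]
vanishes at $r_{1},\dots,r_{n}$. Its degree is less than $n$, so it is the zero
polynomial. Its coefficient of $T$ is $2\gamma^{1/3}s_{n-2}$, whence $\gamma=0$. The
coefficient of $T^{3}$ then gives $A_{0}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Formula \eqref{eq:formula} is defined over $R[1/d]$ with $d=\Disc f_{\mathrm{gen}}$,
and it commutes with specialization. Proposition~\ref{prop:nondeg} and
Lemma~\ref{lem:generic} therefore give (a), and with it (b) for infinite $F$.

For $F=\FF_{q}$ and $E=\FF_{q^{n}}$ a routine count suffices. Warning's second
theorem \cite{Warning} says that polynomials in $n$ variables over $\FF_{q}$ whose
degrees have sum $D<n$, and which have a common zero, have at least $q^{n-D}$ common
zeros. So $c_{1}(a)=c_{3}(a)=0$ has at least $q^{n-4}$ solutions $a\in E$. We check
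that fewer than $q^{n-4}$ of them lie in proper subfields containing $F$.
\begin{itemize}[leftmargin=2em]
\item If $n\ge9$, these subfields together have fewer than
$q^{\lfloor n/2\rfloor+1}\le q^{n-4}$ elements.
\item If $n=5$ or $7$, the only such subfield is $F$, where $\tr(a)=na$ forces $a=0$.
\item If $n=8$, they lie in $\FF_{q^{4}}$, on which $\tr$ is a nonzero linear form.
This leaves at most $q^{3}$ solutions.
\item Let $n=6$. For $a\in\FF_{q^{3}}$, let $g$ be its characteristic polynomial on
that field, so that $\chi_{a}=g^{2}$. The two conditions force $g(0)=0$, so $a=0$.
For $a\in\FF_{q^{2}}$ we have $c_{3}(a)=-\tr_{\FF_{q^{2}}/F}(a)^{3}$, which leaves
$q$ solutions.
\end{itemize}
This proves (b).

If $n=3$, a generator of a cubic field extension has nonzero norm, so $c_{3}\ne0$. If
$n=4$, a generator $a$ of $L_{4}/K_{4}$ with $c_{1}(a)=c_{3}(a)=0$ would give a
quadratic subextension $K_{4}(a^{2})$, and there is none.
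\end{proof}

\begin{corollary}\label{cor:hensel}
Let $\mathcal O$ be a henselian local ring whose residue field is infinite of
characteristic three. Every finite \'etale $\mathcal O$-algebra of rank $n\ge5$ has
the form $\mathcal O[T]/(T^{n}+c_{2}T^{n-2}+c_{4}T^{n-4}+\cdots+c_{n})$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} the reduction of the algebra is defined by a separable
polynomial of this shape. Lift it to one of the same shape over $\mathcal O$. A finite
\'etale algebra over a henselian local ring is determined by its reduction.
\end{proof}

\begin{remark}\label{rem:other}
In every other characteristic the answer to Problem~\ref{prob:HJ} is negative for
$n=3^{k}$, by the obstruction of \cite{Reichstein1999}. Take
$F=F_{0}((t_{1}))\cdots((t_{k}))$ with $F_{0}$ algebraically closed, and
$E=F(t_{1}^{1/3},\dots,t_{k}^{1/3})$. For $0\ne a\in E$ all conjugates of $a^{3}$
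have the same leading term. Since $n\ne0$ in $F$, we get $\tr(a^{3})\ne0$, whereas
$c_{1}(a)=c_{3}(a)=0$ would imply $\tr(a^{3})=0$.
\end{remark}

\section{Removing a third coefficient}\label{sec:bring}

We first need a fact about arbitrary cubic forms. Its proof combines the first step
of Brauer's diagonalization \cite{Brauer} with the classical chord construction.

\begin{lemma}\label{lem:cubic}
Over a perfect field $F$ of characteristic three, every cubic form $C$ on a
four-dimensional vector space has a nontrivial zero.
\end{lemma}

\begin{proof}
Fix $x\ne0$ and a complement $H$ to $Fx$. Write
\[
  C(x+ty)=C(x)+t\,\ell(y)+t^{2}Q(y)+t^{3}C(y),
\]
with $\ell$ linear and $Q$ quadratic in $y$. Since $\dim H=3$, there is an extension
$F'/F$ of degree at most two and a nonzero $y\in H\otimes F'$ with $\ell(y)=Q(y)=0$.
The field $F'$ is perfect. So either $C(y)=0$, or $C(x+ty)=0$ for
$t=-(C(x)/C(y))^{1/3}\in F'$. In both cases $C$ has a nontrivial zero over $F'$.

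Suppose that it has none over $F$. Then $F'=F(\xi)$ is quadratic, and the zero is
$v+\xi w$ with $v,w$ defined and linearly independent over $F$. The polynomial
$C(v+tw)\in F[t]$ has degree three, since $C(w)\ne0$, and it is divisible by the
minimal polynomial of $\xi$. Hence it has a root in $F$, a contradiction.
\end{proof}

The use of binary digits and of Springer's theorem in the next proof follows
\cite{BR} and \cite{ER}.

\begin{proof}[Proof of Theorem~\ref{thm:bring}]
Write $n=2^{m_{1}}+\cdots+2^{m_{s}}$ with distinct exponents and $s\ge11$. Let $F$ be
the perfect closure of $K_{n}$ and put $E=L_{n}\otimes_{K_{n}}F$. The Galois group of
$f_{\mathrm{gen}}$ over $F$ is still $S_{n}$. Let $E_{0}$ be the kernel of the trace.
The radical of the form $\tr(x^{2})$ on $E_{0}$ is $E_{0}\cap F$, so this form is
nondegenerate on $M=E_{0}/(E_{0}\cap F)$. We claim that the Witt index of $M$ is at
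least four.

The subgroup $\prod_{i}S_{2^{m_{i}}}$ has odd index in $S_{n}$. Over its fixed field
$F'$ we have $E\otimes_{F}F'=E_{1}\times\cdots\times E_{s}$, with $E_{i}$ of degree
$2^{m_{i}}$. Inside this product consider
\[
  V=\Bigl\{(t_{1},\dots,t_{s})\in\FF_{3}^{\,s}:\ t_{s}=0,\
  \sum_{i}2^{m_{i}}t_{i}=0\Bigr\}.
\]
Its elements have trace zero, its dimension is $s-2\ge9$, and $\tr(x^{2})$ restricts
to the form $\sum2^{m_{i}}t_{i}^{2}$ over $\FF_{3}$. A quadratic form in at least
three variables over a finite field has a nontrivial zero $v$. Passing to
$v^{\perp}/\langle v\rangle$ lowers the dimension by at most two, so four such steps
give a totally isotropic subspace of $V$ of dimension four. Its $F'$-span contains no
nonzero scalar, because $t_{s}=0$, and therefore embeds in $M\otimes F'$. By
Springer's theorem \cite{Springer}, an anisotropic quadratic form stays anisotropic
over an extension of odd degree. The Witt index is thus the same over $F$ and over
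$F'$, which proves the claim.

It follows that $E_{0}$ contains a four-dimensional subspace $U$ with $U\cap F=0$ on
which $\tr(x^{2})$ vanishes. Since $\tr(x^{2})=c_{1}(x)^{2}-2c_{2}(x)$, both $c_{1}$
and $c_{2}$ vanish on $U$. Lemma~\ref{lem:cubic} gives $0\ne b\in U$ with
$c_{3}(b)=0$. For some power $q$ of $3$ we have $b\in L_{n}\otimes K_{n}^{1/q}$. By
Lemma~\ref{lem:frob}, $b^{q}$ lies in $L_{n}\setminus K_{n}$ and has
$c_{1}=c_{2}=c_{3}=0$. Now apply Lemma~\ref{lem:generic}.
\end{proof}

\begin{remark}\label{rem:binary}
The conclusion of Theorem~\ref{thm:bring} is false for $n=2^{k}$. For the extension
generated by $t_{1}^{1/2},\dots,t_{k}^{1/2}$, the argument of Remark~\ref{rem:other}
shows in characteristic three that $\tr(a^{2})\ne0$ whenever $a\ne0$.
\end{remark}

\section{A complete example}\label{sec:example}

We take $n=13=9+3+1$, a degree in which the general polynomial over $\QQ$ has no
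Hermite--Joubert form \cite{BR}. Let $F=\FF_{3}(t)$ and
\[
  f(T)=T^{13}+t^{2}T^{12}+tT^{3}+t .
\]
This is an Eisenstein polynomial at $t$, and $f'(T)=T^{12}$. Let $\theta$ be a root
and $E=F(\theta)$. A translation is not enough here: the translate of trace zero is
$\theta+t^{2}$, and $c_{3}(\theta+t^{2})=-t^{6}$.

Put $\eta=1/\theta$. By \eqref{eq:Aj} and Lemma~\ref{lem:frob},
\[
  A_{0}=c_{3}(\eta^{12})=c_{3}(\eta^{4})^{3},\qquad
  A_{1}=c_{3}(\eta^{9})=c_{3}(\eta)^{9}.
\]
The polynomials $G_{k}(x)=1+c_{1}(\eta^{k})x+c_{2}(\eta^{k})x^{2}+\cdots$ satisfy
$G_{2k}(x^{2})=G_{k}(x)G_{k}(-x)$. Starting from the coefficients of $f$ we obtain
\begin{align*}
  G_{1}(x)&=1+x^{3}+tx^{12}+t^{-1}x^{13},\\
  G_{2}(x)&=1-x^{3}+2tx^{6}+O(x^{8}),\\
  G_{4}(x)&=1+(t-1)x^{3}+O(x^{4}).
\end{align*}
Hence $A_{0}=(t-1)^{3}$ and $A_{1}=1$, and \eqref{eq:formula} gives
\[
  a=\frac{1-(t-1)^{3}\theta^{9}}{\theta^{36}}=b^{3},\qquad
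  b=\eta^{12}-(t-1)\eta^{9}.
\]

This can be checked directly. From $G_{1}'(x)=t^{-1}x^{12}$ and Newton's identities
we get $\tr(\eta^{k})=0$ for $1\le k\le12$. So $\tr(b)=0$. The cross terms in
Lemma~\ref{lem:polar} are multiples of $\tr(\eta^{33})=\tr(\eta^{11})^{3}=0$ and of
$\tr(\eta^{30})=\tr(\eta^{10})^{3}=0$. Thus
\[
  c_{3}(b)=A_{0}-(t-1)^{3}A_{1}=0,
\]
and $c_{1}(a)=c_{3}(a)=0$. The element $a$ is nonzero of trace zero, and $13\ne0$ in
$F$, so $a\notin F$. As $13$ is prime, $E=F(a)$.

\section{Declaration on the use of artificial intelligence}

This paper, including its proofs, was produced by an AI system. No proof relies on a
computer calculation.

\end{document}
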